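# Hochschild cohomology along paths by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils, Lanzilotta, Marcos and Solotar found a long exact sequence for the Hochschild cohomology of an algebra arising from a linear category with zero compositions. Its terms are indexed by the paths of a quiver, and they are Ext groups when the paths are Tor-vanishing. We give a short proof of the whole theorem, including the connecting map and the products. The proof uses one sequence $0\to M\to\Lambda\to A\to 0$ twice. As a sequence of coefficients, it gives the long exact sequence. In the first slot of the bar complex, it removes one arrow from a path and so computes the terms.

## 1. The theorem

Let $k$ be a field and $Q$ a finite quiver without loops or multiple arrows. A path $\omega=a_m\cdots a_1$ is read from right to left. It has source $s(\omega)$, target $t(\omega)$ and length $|\omega|=m$. It is a *cycle* if $s(\omega)=t(\omega)$. Vertices are cycles of length $0$.

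Attach a $k$-algebra $A_x$ with unit $e_x$ to each vertex $x$, and an $A_{t(a)}$–$A_{s(a)}$-bimodule $M_a$ to each arrow $a$. None of these need be finite dimensional. Put
$$A=\prod_x A_x,\qquad M=\bigoplus_a M_a,\qquad \Lambda=A\oplus M\quad\text{with } M^2=0 .$$
In [CLMS], $\Lambda$ is called an algebra arising from a $k$-category with zero compositions.

To a path $\omega$ we attach two $A_{t(\omega)}$–$A_{s(\omega)}$-bimodules, $\Delta_\omega$ and $M_\omega$, by
$$\Delta_\omega=e_{t(\omega)}\Lambda e_{s(\omega)},\qquad M_x=A_x,\qquad M_{a\nu}=M_a\otimes_{A_{s(a)}}M_\nu .$$
We write $\operatorname{Hom}_\omega$ and $\operatorname{Ext}_\omega$ for Hom and Ext of $A_{t(\omega)}$–$A_{s(\omega)}$-bimodules. The path $a_m\cdots a_1$ is *Tor-vanishing* if
$$\operatorname{Tor}_r^{A_{s(a_i)}}(M_{a_i},M_{a_{i-1}\cdots a_1})=0\qquad\text{for } 2\le i\le m \text{ and } r>0 .$$
This condition is empty for vertices and arrows.

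**Cochains.** Let $D=\bigoplus_x ke_x$. An unadorned $\otimes$ is taken over $D$, so that $U\otimes V=\bigoplus_x Ue_x\otimes_k e_xV$ and $\Lambda^{\otimes0}=D$. For a $\Lambda$-bimodule $X$, let $C^n(X)=\operatorname{Hom}_{D\text{-}D}(\Lambda^{\otimes n},X)$, with differential
$$
\begin{aligned}
(df)(\lambda_1,\dots,\lambda_{n+1})={}&\lambda_1f(\lambda_2,\dots,\lambda_{n+1})+\sum_{i=1}^n(-1)^if(\dots,\lambda_i\lambda_{i+1},\dots)\\
&+(-1)^{n+1}f(\lambda_1,\dots,\lambda_n)\lambda_{n+1}.
\end{aligned}\tag{1}
$$
For $X=\Lambda$ and for $X=A=\Lambda/M$, the cup product is $(f\smile g)(u\otimes v)=f(u)g(v)$. Let $1_M\in C^1(\Lambda)$ be the projection of $\Lambda$ onto $M$.

**Cohomology along a path.** Give the elements of $A_x$ the *weight* $x$, and those of $M_a$ the weight $a$. A tensor of homogeneous elements is zero unless their weights compose to a path, and we call this path its weight. Thus
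$$\Lambda^{\otimes n}=\bigoplus_{|\omega|\le n}T^n_\omega ,$$
where $T_\omega^n$ is the part of weight $\omega$, and $T^0_x=ke_x$. Put
$$K^n_\omega=\operatorname{Hom}_k(T^n_\omega,\Delta_\omega).$$
Extension by zero embeds $K_\omega^n$ in $C^n(\Lambda)$. The differential of $K_\omega$ sends $f$ to the restriction of $df$ to $T^{n+1}_\omega$. It squares to zero by (4) below. The *cohomology along $\omega$* is $H^n_\omega=H^n(K_\omega)$.

This is Definition 4.14 of [CLMS]. There $T^n_\omega$ is split further into "trajectories", according to the positions of the factors that lie in $M$. We do not need this finer splitting.

**Theorem** ([CLMS, Theorems 4.18, 5.3, 5.11, 6.5 and 6.6]).

**(a)** *There is a long exact sequence, starting in degree $0$,*
$$\cdots\to\bigoplus_{\delta}H^n_\delta\xrightarrow{\ \iota\ }HH^n(\Lambda)\xrightarrow{\ \pi\ }\bigoplus_{\gamma}H^n_\gamma\xrightarrow{\ \nabla\ }\bigoplus_{\delta}H^{n+1}_\delta\to\cdots,$$
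*where $\gamma$ runs over the cycles and $\delta$ over the other paths. Only paths of length at most $n$ contribute in degree $n$. The vertices contribute $\bigoplus_xH^n_x=HH^n(A)$.*

**(b)** *For a cocycle $f\in K^n_\gamma$,*
$$\nabla[f]=[\,1_M\smile f+(-1)^{n+1}f\smile 1_M\,].$$
*This class lies in the sum of the $H^{n+1}_\delta$ with $|\delta|=|\gamma|+1$.*

**(c)** *The map $\pi$ is a homomorphism of graded algebras for the cup product. The product of any two classes in the image of $\iota$ is zero.*

**(d)** *If $\omega$ is Tor-vanishing, then*
$$H_\omega^{|\omega|+r}\cong\operatorname{Ext}^r_\omega(M_\omega,\Delta_\omega)\qquad\text{for all } r\ge0 .$$
*In particular, $H_a^{1+r}\cong\operatorname{Ext}_a^r(M_a,M_a)$ for every arrow $a$.*

## 2. Earlier proofs, and what is new

When $Q$ is a single arrow, the long exact sequence is due to Happel [H] for one-point extensions. For general triangular algebras it is due to Cibils [C], Michelena–Platzeck [MP] and Green–Solberg [GS]. Guccione and Guccione [GG1] treat this case with an explicit contracting homotopy.

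In [CLMS], part (a) is proved by listing three ways in which a trajectory can grow and examining the coboundary case by case (Propositions 3.9 and 4.3, and Remark 4.11). For (d), each $M_a$ is resolved by a tensor product of two bar resolutions, using the Künneth formula. These resolutions are tensored together, and the resulting cochain complex is identified with $K_\omega$. This is carried out for lengths one, two and three, and the general case is stated as a straightforward extension.

The simplest related arguments that I know concern square-zero extensions $A\oplus M$ with no quiver.

- Cibils, Marcos, Redondo and Solotar [CMRS, §§3–4] use the coefficient sequence $0\to M\to\Lambda\to A\to0$. They split cochains by the number of arguments in $M$ and obtain the cup product formula for the connecting map.
- They identify the summands with Ext groups by repeated use of the Künneth formula, followed by comparisons of differentials [CMRS, Theorems 2.2 and 2.4, Propositions 2.5 and 2.7].
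- Guccione and Guccione [GG2, §1] shorten the splitting argument and state the Ext formula under a Tor hypothesis on the whole of $M$. For the key exactness statement they refer to [CMRS].

So the shortest route available from these sources is to adapt the coefficient argument to paths and then run the Künneth argument.

The contribution of this note is the following simpler proof.

1. **Part (d) follows from one short exact sequence with acyclic middle term**, namely (6) below. This replaces the auxiliary resolutions, their tensor products, the Künneth formula, and the comparison of differentials and signs. A single induction step covers arrows and all longer paths.
2. **The "non cycle subcomplex" of [CLMS] is just $C(M)$.** Hence (a)–(c) follow from the coefficient argument with no analysis of trajectories. That argument is due to [CMRS], and we include it in full.

Dimension shifting is a classical tool for trivial extensions. Derived tensor powers of $M$ underlie the global dimension formulas of Palmér–Roos [PR] and Löfwall [L]. Minamoto and Yamaura [MY] make this explicit using the grading with $M$ in degree one. Here we apply that circle of ideas directly to the complex that defines $H_\omega$, one path at a time.

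The proof uses only the definitions of Tor and Ext and the long exact homology sequence.

## 3. Proof of the theorem

We use the exact sequence of $\Lambda$-bimodules
$$0\to M\to\Lambda\to A\to0. \tag{2}$$
It preserves weights and splits as a sequence of $D$-bimodules. Since $M^2=0$, the algebra $\Lambda$ acts on both end terms through its quotient $A$.

### Step 1. The bar complex is graded by paths

For $\Lambda$-bimodules $Y$ and $Z$, the bar complex $B(Y,Z)$ is given for $n\geq 0$ by
$$B_n(Y,Z)=Y\otimes\Lambda^{\otimes n}\otimes Z,$$
$$b(u_0\otimes\cdots\otimes u_{n+1})=\sum_{i=0}^n(-1)^i\,u_0\otimes\cdots\otimes u_iu_{i+1}\otimes\cdots\otimes u_{n+1}\qquad(n\ge1).$$
The augmented complex $B(\Lambda,Z)\to Z$ is exact, because $h(w)=1\otimes w$ satisfies $bh+hb=\mathrm{id}$. Each $B_n(\Lambda,\Lambda)$ is a direct sum of bimodules $\Lambda e_y\otimes_ke_x\Lambda$, and so is projective. Therefore $C(\Lambda)=\operatorname{Hom}_{\Lambda\text{-}\Lambda}(B(\Lambda,\Lambda),\Lambda)$ computes $HH^*(\Lambda)$.

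Now let $Y$ be $M$, $\Lambda$ or $A$. Since $M^2=0$, multiplying two adjacent homogeneous factors either kills a tensor or preserves its weight. So $B(Y,A)$ is the direct sum of its weight components $B(Y,A)_\omega$, which are complexes of $A_{t(\omega)}$–$A_{s(\omega)}$-bimodules. Put $P_\omega=B(A,A)_\omega$. Its terms
$$(P_\omega)_n=A_{t(\omega)}\otimes_kT^n_\omega\otimes_kA_{s(\omega)}$$
are free bimodules, and they vanish for $n<|\omega|$.

If $\Lambda$ acts on a bimodule $X$ through $A$, we obtain a decomposition of complexes
$$C(X)=\operatorname{Hom}_{A\text{-}A}(B(A,A),X)=\bigoplus_\omega\operatorname{Hom}_\omega\bigl(P_\omega,\;e_{t(\omega)}Xe_{s(\omega)}\bigr). \tag{3}$$
The sum is finite in each degree. We also have
$$K_\omega=\operatorname{Hom}_\omega(P_\omega,\Delta_\omega). \tag{4}$$
Indeed, both sides equal $\operatorname{Hom}_k(T^n_\omega,\Delta_\omega)$ in degree $n$. Both differentials are given by (1), except that the right side omits an outer term when the factor taken outside $f$ lies in $M$. Such a term vanishes on the left side too: removing a factor in $M$ shortens the weight, while $f$ is supported in weight $\omega$.

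### Step 2. Use (2) as coefficients

The quiver has no loops. So $\Delta_\omega$ lies in $A$ if $\omega$ is a cycle, and it lies in $M$ otherwise. By (3) and (4),
$$C(M)=\bigoplus_\delta K_\delta,\qquad C(A)=\bigoplus_\gamma K_\gamma. \tag{5}$$
Since (2) splits over $D$, the sequence
$$0\to C(M)\to C(\Lambda)\to C(A)\to0$$
is exact. Its cohomology sequence is the sequence in (a). For a vertex $x$, the complex $K_x$ is the Hochschild complex of $A_x$. This proves (a).

To compute $\nabla[f]$, lift $f$ to $C(\Lambda)$ through the inclusion $A\subset\Lambda$ and apply (1). The result differs from the coboundary of $f$ in $C(A)$, which is zero, only by the action of $M$ in the two outer terms. It therefore equals $1_M\smile f+(-1)^{n+1}f\smile1_M$. This cochain is supported in weights $a\gamma$ and $\gamma a$ with $a$ an arrow. This proves (b).

The map $C(\Lambda)\to C(A)$ preserves cup products, because $\Lambda\to A$ is an algebra map. Also $C(M)\smile C(M)=0$, because $M^2=0$. This proves (c).

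### Step 3. Use (2) in the first slot of the bar complex

**Lemma.** *Let $a\nu$ be a path with last arrow $a$. For every integer $n$ there is a bimodule isomorphism*
$$H_{n+1}(P_{a\nu})\cong H_n(M_a\otimes_{A_{s(a)}}P_\nu).$$

*Proof.* Since $\Lambda$ acts on $M$ through $A$, we have $B(M,A)=M\otimes_AB(A,A)$. Apply $B(-,A)$ to the $D$-split sequence (2) and take the part of weight $a\nu$. This gives an exact sequence of complexes of bimodules
$$0\to M_a\otimes_{A_{s(a)}}P_\nu\to B(\Lambda,A)_{a\nu}\to P_{a\nu}\to0. \tag{6}$$
The contraction $h$ of $B(\Lambda,A)\to A$ preserves weights, and $A$ has no part of weight $a\nu$. So the middle complex of (6) is acyclic, and the connecting maps are isomorphisms. ∎

We now show by induction on $|\omega|$ that, for Tor-vanishing $\omega$, the complex $P_\omega$ is a free bimodule resolution of $M_\omega$ starting in degree $|\omega|$.

For a vertex $x$, the complex $P_x$ is the bar resolution of $A_x=M_x$.

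Let $\omega=a\nu$ be Tor-vanishing. Then $\nu$ is Tor-vanishing, so $P_\nu$ resolves $M_\nu$. Its terms are free as left $A_{s(a)}$-modules. The Lemma therefore gives
$$H_{|\omega|+r}(P_\omega)\cong\operatorname{Tor}^{A_{s(a)}}_r(M_a,M_\nu)\qquad(r\ge0). \tag{7}$$
For $r=0$ the right side is $M_\omega$. For $r>0$ it vanishes: by hypothesis if $|\nu|>0$, and because $M_\nu=A_{s(a)}$ if $|\nu|=0$. This completes the induction.

By (4), it follows that $H^{|\omega|+r}(K_\omega)\cong\operatorname{Ext}^r_\omega(M_\omega,\Delta_\omega)$. This proves (d) and completes the proof of the theorem. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Arbitrary paths.** In the derived category of bimodules, (6) gives $P_{a\nu}\cong(M_a\otimes_{A_{s(a)}}P_\nu)[1]$. This tensor product is a derived one, because $P_\nu$ is a nonnegatively graded chain complex of free left modules. By induction and (4), every path $\omega=a_m\cdots a_1$ with $m\ge1$ satisfies
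$$H^{m+r}_\omega\cong\operatorname{Ext}^r_\omega\bigl(M_{a_m}\otimes^{\mathbf L}_{A_{s(a_m)}}\cdots\otimes^{\mathbf L}_{A_{s(a_2)}}M_{a_1},\ \Delta_\omega\bigr).$$
Here Ext is taken in the derived category, and no Tor hypothesis is needed.

The underived formula (d) does need a hypothesis. Take arrows $x\to y\to z$ and $x\to z$. Let $A_x=A_z=k$ and $A_y=k[\varepsilon]/(\varepsilon^2)$, and let all three bimodules be $k$. Formula (7) requires only that $\nu$ be Tor-vanishing, so it applies to the path $\omega$ of length two. It gives
$$H^{2+r}_\omega\cong\operatorname{Hom}_k\bigl(\operatorname{Tor}_r^{A_y}(k,k),k\bigr)\cong k\qquad\text{for all } r\ge0,$$
whereas $\operatorname{Ext}^r_k(k,k)=0$ for $r>0$.

**General square-zero extensions.** Steps 1 and 3 do not use the absence of loops. Take one vertex and one loop, so that $A$ and $M$ are arbitrary. Suppose that $\operatorname{Tor}_r^A(M,M^{\otimes_Aj})=0$ for all $r,j>0$. Then (3) and Step 3 give, for every $A$-bimodule $X$,
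$$H^n(\Lambda,X)\cong\bigoplus_{p+r=n}\operatorname{Ext}^r_{A\text{-}A}(M^{\otimes_Ap},X).$$
Thus the same argument also proves [CMRS, Corollary 3.2] and, taking one weight at a time, [GG2, Theorem 1.3].

**The five-term sequences.** Let $Q$ be the quiver $x\rightleftarrows y$, and suppose that both bimodules are projective. They are then projective on each side, so every path is Tor-vanishing. Each $M_\omega$ with $|\omega|>0$ is projective, since a tensor product of free bimodules over the middle algebra is free. By (d), a path of positive length has cohomology only in degree $|\omega|$.

The non-cycles are exactly the paths of odd length, so $\bigoplus_\delta H_\delta^n=0$ for even $n$. Hence (a) breaks into the exact sequences of [CLMS, Proposition 7.2]:
$$
\begin{aligned}
0\to HH^{2m}(\Lambda)&\to HH^{2m}(A)\oplus\operatorname{Hom}_{A\text{-}A}(M^{\otimes_A2m},A)\to\operatorname{Hom}_{A\text{-}A}(M^{\otimes_A(2m+1)},M)\\
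&\to HH^{2m+1}(\Lambda)\to HH^{2m+1}(A)\to0 .
\end{aligned}
$$
For $m=0$, the Hom summand next to $HH^0(A)$ is omitted.

## References

Statement numbers refer to the arXiv versions.

[C] C. Cibils, *Tensor Hochschild homology and cohomology*, in: Interactions between Ring Theory and Representations of Algebras, Lecture Notes in Pure and Appl. Math. 210, Dekker, 2000, 35–51.

[CLMS] C. Cibils, M. Lanzilotta, E. N. Marcos and A. Solotar, *Hochschild cohomology of algebras arising from categories and from bounded quivers*, J. Noncommut. Geom. 13 (2019), doi:10.4171/JNCG/344; arXiv:1708.00203.

[CMRS] C. Cibils, E. Marcos, M. J. Redondo and A. Solotar, *Cohomology of split algebras and of trivial extensions*, Glasgow Math. J. 45 (2003), 21–40; arXiv:math/0102194.

[GG1] J. A. Guccione and J. J. Guccione, *Hochschild cohomology of triangular matrix algebras*, arXiv:math/0104068.

[GG2] J. A. Guccione and J. J. Guccione, *Cohomology of trivial extensions of Frobenius algebras*, arXiv:math/0107200.

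[GS] E. L. Green and Ø. Solberg, *Hochschild cohomology rings and triangular rings*, in: Representations of Algebras (Beijing, 2000), Beijing Normal Univ. Press, 2002.

[H] D. Happel, *Hochschild cohomology of finite-dimensional algebras*, Lecture Notes in Math. 1404, Springer, 1989, 108–126.

[L] C. Löfwall, *The global homological dimensions of trivial extensions of rings*, J. Algebra 39 (1976), 287–307.

[MP] S. Michelena and M. I. Platzeck, *Hochschild cohomology of triangular matrix algebras*, J. Algebra 233 (2000), 502–525.

[MY] H. Minamoto and K. Yamaura, *Homological dimension formulas for trivial extension algebras*, arXiv:1710.01469.

[PR] I. Palmér and J.-E. Roos, *Explicit formulae for the global homological dimensions of trivial extensions of rings*, J. Algebra 27 (1973), 380–413.
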